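# Self-injective higher preprojective algebras without higher representation-finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama and Oppermann proved that the higher preprojective algebra of a $d$-representation-finite algebra is self-injective. They proved the converse for $d=2$, and for $d\ge3$ under an additional vanishing hypothesis. We show that the unconditional converse is false for every $d\geq3$, over every field. We also give a corrected converse, with $\lfloor (d-1)/2\rfloor$ vanishing conditions, and show that none of them can be omitted.

## 1. Introduction

Let $k$ be a field and $D=\operatorname{Hom}_k(-,k)$. Let $\Lambda$ be a basic connected finite-dimensional $k$-algebra of global dimension at most $d$. Its *$(d+1)$-preprojective algebra* is the tensor algebra
$$\Pi=\bigoplus_{r\ge0}E^{\otimes_\Lambda r},\qquad E=\operatorname{Ext}^d_\Lambda(D\Lambda,\Lambda).$$
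The algebra $\Lambda$ is *$d$-representation-finite* if it has a $d$-cluster tilting module, that is, a module $M$ with
$$\operatorname{add}M=\{X:\operatorname{Ext}^i(M,X)=0\text{ for }0<i<d\}=\{X:\operatorname{Ext}^i(X,M)=0\text{ for }0<i<d\}.$$
In this case $\Pi$ is finite-dimensional and self-injective [IO, Corollary 3.4]. Grant [G] gave a short proof by Serre duality and identified the Nakayama automorphism. We consider the converse.

**Problem.** If $\Pi$ is finite-dimensional and self-injective, must $\Lambda$ be $d$-representation-finite?

### Previous results

For $d=1$ the answer is yes, by classical Auslander–Reiten theory. For $d=2$ it is yes by Iyama and Oppermann [IO, Corollary 3.8]. This case underlies Herschend and Iyama's description of $2$-representation-finite algebras by self-injective quivers with potential [HI].

For $d\ge3$, Iyama and Oppermann proved the converse assuming the *vosnex* property ("vanishing of small negative extensions") [IO, Corollary 3.7]. By Lemma 6.1 below, this hypothesis amounts to
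$$\operatorname{Ext}^i_\Lambda(D\Lambda,\Pi)=0\qquad(2\le i\le d-1).$$
Amiot and Oppermann [AO] obtained the converse under a bimodule Calabi–Yau hypothesis on $\Pi$, from which they deduce vosnex. These papers leave open whether any extra hypothesis is needed. To my knowledge, this had not been decided for any $d\ge3$.

### New results

Let $H$ be the path algebra of $1\to2\leftarrow3$. For integers $a,b\ge1$, put
$$B=H^{\otimes a},\qquad C=H^{\otimes b},\qquad
\Lambda_{a,b}=\begin{pmatrix}B\otimes C&(DB\otimes C)\oplus(B\otimes DC)\\0&B\otimes C\end{pmatrix},$$
where $\otimes=\otimes_k$. This is a basic connected algebra whose quiver is acyclic.

**Theorem 1.** *Let $k$ be any field, $a,b\ge1$, $d=a+b+1$ and $\Lambda=\Lambda_{a,b}$.*

1. *$\Lambda$ has global dimension $d$, and $\operatorname{Ext}^i_\Lambda(D\Lambda,\Lambda)\ne0$ exactly when $i\in\{a+1,\,b+1,\,d\}$.*
2. *$\Pi$ is a twisted trivial extension $\Lambda\ltimes{}_\theta D\Lambda$ for an automorphism $\theta$ of $\Lambda$. In particular, $\Pi$ is a finite-dimensional Frobenius algebra.*
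3. *$\Lambda$ is not $d$-representation-finite.*
4. *The stable module category of $\Pi$ is not $n$-Calabi–Yau for any $n\ge0$. Hence $\Pi$ is not isomorphic, even as an ungraded algebra, to the $(e+1)$-preprojective algebra of an $e$-representation-finite algebra for any $e\geq1$.*

Thus the Problem has a positive answer if and only if $d\le2$. For $d=3$ there are also geometric counterexamples, for which $\Pi$ is symmetric.

**Theorem 2.** *Let $k$ be algebraically closed, and let $S$ be the blow-up of $\mathbb P^2$ in nine distinct points which form the intersection of two cubics. Let $\Lambda$ be the endomorphism algebra of any basic tilting object of $D^b(\operatorname{coh}S)$. Then $\Lambda$ has global dimension $3$ and is not $3$-representation-finite, and its $4$-preprojective algebra is the trivial extension $\Lambda\ltimes D\Lambda$. One such $\Lambda$ has $12$ simple modules and dimension $51$.*

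Finally, we give an irredundant replacement for the vosnex hypothesis.

**Theorem 3.** *Let $d\ge2$ and $\operatorname{gl.dim}\Lambda\le d$. Then $\Lambda$ is $d$-representation-finite if and only if $\Pi$ is finite-dimensional and self-injective and*
$$\operatorname{Ext}^i_\Lambda(D\Lambda,\Pi)=0\qquad\text{for all }i\text{ with }d/2<i<d.$$
*For every field and every $d\ge3$, the criterion becomes false if any one of these values of $i$ is omitted.*

### Method

Grant's idea is that the Frobenius structure of $\Pi$ comes from two facts: Serre duality, and the fact that the higher Auslander–Reiten translation carries the projectives to the injectives. Cluster tilting is needed only to control that translation. We obtain this control from a different source, namely a triangle relating the Serre functor to its inverse (Section 3). The same triangle produces extensions that rule out cluster tilting.

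On a surface, the triangle is the Koszul complex of an anticanonical pencil. In general we obtain it from a tensor product of truncated periodic resolutions, a device of Benson and Carlson [BC], together with a regrading used by Chen [C].

The sufficiency part of Theorem 3 is a short refinement of the argument in [IO]. A comparable half-range vanishing hypothesis appears in Beligiannis's work on the Gorenstein property [Bel]. The main new content is the counterexamples and the resulting irredundancy.

## 2. Preliminaries

Modules are finite-dimensional right modules. For an algebra $R$ of finite global dimension, $D^b(R)=D^b(\operatorname{mod}R)$ has the Serre functor $\nu=-\otimes^L_RDR$:
$$\operatorname{Hom}(X,Y)\cong D\operatorname{Hom}(Y,\nu X).$$
Its inverse is $\mathbf R\!\operatorname{Hom}_R(DR,-)$. Every $k$-linear equivalence commutes with Serre functors.

### Higher preprojective algebras

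Let $\operatorname{gl.dim}\Lambda\le d$ and put $\nu_d=\nu[-d]$. For a module $X$,
$$H^j(\nu_d^{-1}X)=\operatorname{Ext}^{d+j}_\Lambda(D\Lambda,X),\qquad \operatorname{Ext}^d_\Lambda(D\Lambda,X)\cong X\otimes_\Lambda E.\tag{2.1}$$
The functor $\nu_d^{-1}$ preserves $D^{\le0}$, and $\nu_d$ preserves $D^{\ge0}$. Consequently, as graded algebras,
$$\Pi\cong\bigoplus_{r\in\mathbb Z}\operatorname{Hom}_{D^b(\Lambda)}(\Lambda,\nu_d^{-r}\Lambda).\tag{2.2}$$
Put $\mathcal U=\operatorname{add}\{\nu_d^r\Lambda:r\in\mathbb Z\}$. We use the following published results.

* **(P1)** If $\Pi$ is finite-dimensional, then $\mathcal U$ is $d$-cluster tilting in $D^b(\Lambda)$. In particular, $Y\in\mathcal U$ if and only if $\operatorname{Hom}(\mathcal U,Y[j])=0$ for $0<j<d$. This is due to Iyama [I]; see [IO, Theorem 2.16].
* **(P2)** $\Lambda$ is $d$-representation-finite if and only if $D\Lambda\in\mathcal U$ [IO, Theorem 3.1].
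* **(P3)** If $\Lambda$ is $d$-representation-finite, then $\Pi$ is finite-dimensional and self-injective, and $\operatorname{Hom}(\mathcal U,\mathcal U[-j])=0$ for $1\le j\le d-2$. This vanishing is the vosnex property. Moreover, $\underline{\operatorname{mod}}\,\Pi$ is $(d+1)$-Calabi–Yau [IO, Corollary 3.7 and Theorem 1.1].

### Graded symmetric algebras

The grading shift is $X(n)_i=X_{i+n}$. Let $G$ be a finite-dimensional graded algebra with $DG\cong G(s)$ as graded bimodules. Its graded stable category $\underline{\operatorname{mod}}^{\mathbb Z}G$ is the quotient of $D^b(\operatorname{mod}^{\mathbb Z}G)$ by the bounded complexes of projectives [R]. Its suspension is $[1]=\Omega^{-1}$. By the Auslander–Reiten formula, its Serre functor is
$$\nu=(s)[-1].\tag{2.3}$$

Write $\Delta(R)=R\ltimes DR$ for the trivial extension of $R$, with $DR$ in degree $1$. It is graded symmetric with $s=1$. We need Happel's theorem [H].

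* **(P4)** If $R$ has finite global dimension, placing modules in degree $0$ induces a triangle equivalence $D^b(R)\simeq\underline{\operatorname{mod}}^{\mathbb Z}\Delta(R)$.

We recall the proof, which works over any field. For $n\geq1$ the module $\Omega^nR$ lives in degrees at least $1$, so $\underline{\operatorname{Hom}}(R,R[n])=0$ for all $n\ne0$. There is no nonzero graded module map $R\to\Delta(R)$, so $\underline{\operatorname{End}}(R)=R$. Hence the functor is fully faithful, and its image is thick. A thick subcategory contains all modules concentrated in degree $-n$ as soon as it contains $R(n)$ or $DR(n)$. Since $\Omega R(n)=DR(n-1)$, the image contains all modules concentrated in a single degree, and so it is everything.

## 3. A Frobenius criterion

**Proposition 3.1.** *Let $\Lambda$ have finite global dimension, let $a,b\ge1$, and put $d=a+b+1$. Suppose that $D^b(\Lambda)$ contains a triangle*
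$$\Lambda[a]\oplus\Lambda[b]\longrightarrow\nu_d^{-1}\Lambda\overset{p}{\longrightarrow}D\Lambda\longrightarrow\Lambda[a+1]\oplus\Lambda[b+1].\tag{$*$}$$
*Then $\Lambda$ satisfies assertions (1), (2) and (3) of Theorem 1.*

*Proof.* Put $X=\nu_d^{-1}\Lambda$. Since $a,b\ge1$, the cohomology sequence of $(*)$ gives
$$H^0(p):H^0(X)\xrightarrow{\ \sim\ }D\Lambda,\qquad H^j(X)\cong H^j(\Lambda[a]\oplus\Lambda[b])\quad(j\ne0).$$
Now $H^j(X)=\operatorname{Ext}^{d+j}(D\Lambda,\Lambda)$. So $\operatorname{Ext}^i(D\Lambda,\Lambda)$ is nonzero exactly for $i=d$, for $i=d-a=b+1$, and for $i=d-b=a+1$. A finite global dimension equals the largest $i$ with $\operatorname{Ext}^i(D\Lambda,\Lambda)\ne0$. This proves (1).

If $M$ is a $d$-cluster tilting module, then $\operatorname{add}M$ contains $\Lambda$ and $D\Lambda$. This is incompatible with $\operatorname{Ext}^{a+1}(D\Lambda,\Lambda)\ne0$, because $0<a+1<d$. This proves (3).

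It remains to prove (2). We have shown that $E=H^0(X)$ is isomorphic to $D\Lambda$ as a right module. In particular it is injective, so (2.1) gives
$$E\otimes_\Lambda E\cong\operatorname{Ext}^d(D\Lambda,E)=0.$$
Thus $\Pi=\Lambda\ltimes E$. The left action of $\Lambda$ on $E$ is given by the algebra homomorphism
$$\theta:\ \Lambda=\operatorname{End}(\Lambda)\xrightarrow[\sim]{\ \nu_d^{-1}\ }\operatorname{End}(X)\xrightarrow{\ H^0\ }\operatorname{End}(E)\cong\operatorname{End}(D\Lambda)=\Lambda .$$

We claim that $\theta$ is injective. Let $h\in\operatorname{End}(X)$ satisfy $H^0(h)=0$. Since $X\in D^{\le0}$, we have $\operatorname{Hom}(X,D\Lambda)=\operatorname{Hom}(H^0X,D\Lambda)$, and so $ph=0$. Hence $h$ factors through $\Lambda[a]\oplus\Lambda[b]$. But for $j\in\{a,b\}$, Serre duality gives
$$\operatorname{Hom}(X,\Lambda[j])\cong D\operatorname{Hom}(\Lambda[j],\nu X)=D\operatorname{Hom}(\Lambda[j],\Lambda[d])=0.$$
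So $h=0$, as claimed.

Therefore $\theta$ is an automorphism, and $E\cong{}_\theta D\Lambda$ as a bimodule. Define a linear form $t$ on $\Pi=\Lambda\oplus{}_\theta D\Lambda$ by $t(x,f)=f(1)$. Then
$$t\big((x,f)(y,g)\big)=g(\theta(x))+f(y).$$
This pairing is nondegenerate, so $\Pi$ is Frobenius. ∎

## 4. Nine points in the plane: proof of Theorem 2

The two cubics meet transversally, so their strict transforms on $S$ are disjoint anticanonical divisors. Write $\omega=\omega_S$. The corresponding two sections of $\omega^{-1}$ have no common zero, so their Koszul complex is exact:
$$0\to\omega\to\mathcal O_S^{\oplus2}\to\omega^{-1}\to0.\tag{4.1}$$

Let $T$ be a basic tilting object and $\Lambda=\operatorname{End}(T)$. The tilting equivalence $D^b(\operatorname{coh}S)\simeq D^b(\Lambda)$ sends $T$ to $\Lambda$, and $\Lambda$ has finite global dimension because $S$ is smooth and projective. Under this equivalence $\nu=-\otimes\omega[2]$, so $\nu_3^{-1}=-\otimes\omega^{-1}[1]$. Tensoring (4.1) with $T$ and rotating gives a triangle
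$$T[1]^{\oplus2}\to T\otimes\omega^{-1}[1]\to T\otimes\omega[2]\to T[2]^{\oplus2}.$$
This is $(*)$ with $a=b=1$. By Proposition 3.1, $\Lambda$ has global dimension $3$, is not $3$-representation-finite, and has $\Pi=\Lambda\ltimes E$.

The middle map of the triangle comes from a fixed morphism $\omega^{-1}[1]\to\omega[2]$, so it is natural in $T$. Serre duality is also natural. Hence
$$E\cong\operatorname{Hom}(T,T\otimes\omega^{-1}[1])\cong\operatorname{Hom}(T,T\otimes\omega[2])\cong D\Lambda$$
as bimodules, and $\Pi\cong\Lambda\ltimes D\Lambda$.

For an explicit example, let $\pi:S\to\mathbb P^2$ be the blow-up, with exceptional curves $L_1,\dots,L_9$ over the points $p_1,\dots,p_9$. Put
$$T=\bigoplus_{j=0}^2\pi^*\mathcal O(j)\ \oplus\ \bigoplus_{i=1}^9\mathcal O_{L_i}.$$
By Beilinson's theorem [Bei] and Orlov's blow-up formula [O], these summands form a full exceptional collection. The collection is strong: the line bundles form a strong collection, the $L_i$ are disjoint, and $\operatorname{Ext}^*(\pi^*\mathcal O(j),\mathcal O_{L_i})=H^*(\mathbb P^1,\mathcal O)=k$. So $T$ is tilting.

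The algebra $\operatorname{End}(T)$ is the $15$-dimensional Beilinson algebra of $\mathbb P^2$, on vertices $0,1,2$, with nine further vertices $p_i$. There is one arrow $2\to p_i$ for each $i$, and its composite with a linear form $\ell:1\to2$ is zero when $\ell(p_i)=0$. The dimension is $15+9\cdot4=51$. ∎

The use of $T\otimes\omega^{-1}$ to compute the global dimension of $\operatorname{End}(T)$ appears in Ballard and Favero [BF].

## 5. Every dimension: proof of Theorem 1

Fix $a,b\ge1$, and put $d=a+b+1$ and $\Lambda=\Lambda_{a,b}$. The algebras $B$, $C$ and $\Lambda$ have acyclic quivers, so they have finite global dimension.

### Step 1. Two periodic resolutions

**Lemma 5.1.** *Let $U$ be $B$ or $DB$, regarded as a graded $\Delta(B)$-module in degree $0$. There is an exact sequence of graded $\Delta(B)$-modules*
$$0\to U(-2)\to P_{a+1}\to\dots\to P_0\to U\to0$$
*with all $P_i$ projective. The same holds for $C$, with $b$ in place of $a$.*

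*Proof.* The algebra $H$ has six indecomposable modules. Three are projective, and the other three are injective. Hence $\tau^{-1}H\cong DH$ and $\operatorname{Hom}_H(DH,H)=0$. In other words, $\mathbf R\!\operatorname{Hom}_H(DH,H)\cong DH[-1]$.

By the Künneth formula, $\nu^{-1}B\cong DB[-a]$. So $\nu^2B\cong B[a]$, and applying $\nu$ gives $\nu^2DB\cong DB[a]$.

By (P4) and (2.3), we get $U(2)[-2]\cong U[a]$ in the graded stable category of $\Delta(B)$. That is, $\Omega^{a+2}U\cong U(-2)$ stably. The minimal syzygy $\Omega^{a+2}U$ has no projective summands. Neither has $U(-2)$, since it is concentrated in one degree. So they are isomorphic as graded modules. ∎

### Step 2. A model for $D^b(\Lambda)$

Let $G=\Delta(B)\otimes\Delta(C)$ be the ordinary tensor product of algebras, with the total grading. Thus
$$G_0=B\otimes C,\qquad G_1=(DB\otimes C)\oplus(B\otimes DC),\qquad G_2=DB\otimes DC.$$
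The product of the two symmetrizing forms is a symmetrizing form $t_G$ on $G$, supported on $G_2$. So $DG\cong G(2)$ as graded bimodules.

**Lemma 5.2.** *There is an equivalence $\operatorname{mod}^{\mathbb Z}G\simeq\operatorname{mod}^{\mathbb Z}\Delta(\Lambda)$, and hence a triangle equivalence $D^b(\Lambda)\simeq\underline{\operatorname{mod}}^{\mathbb Z}G$. Under the latter,*
$$\nu=(2)[-1],\qquad\Lambda\cong\nu^{-1}(DB\otimes DC)\ \oplus\ (B\otimes C)(-1),$$
*where $B\otimes C$ and $DB\otimes DC$ are $G$-modules concentrated in degree $0$.*

*Proof.* Define a graded matrix algebra $G'$ by
$$G'_n=\begin{pmatrix}G_{2n}&G_{2n+1}\\G_{2n-1}&G_{2n}\end{pmatrix}.$$
A graded $G$-module $X$ is the same thing as a graded $G'$-module whose degree $n$ part is the row $(X_{2n},X_{2n+1})$. The only nonzero components of $G'$ are
$$G'_0=\begin{pmatrix}G_0&G_1\\0&G_0\end{pmatrix}=\Lambda,\qquad G'_1=\begin{pmatrix}G_2&0\\G_1&G_2\end{pmatrix}.$$
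The pairing $G'_1\times G'_0\to k$ given by
$$(u,x)\mapsto t_G(\operatorname{tr}(ux))=t_G(u_{11}x_{11}+u_{21}x_{12}+u_{22}x_{22})$$
is perfect. Since $t_G$ is symmetric, it identifies $G'_1$ with $D\Lambda$ as a bimodule. So $G'\cong\Delta(\Lambda)$. Now (P4) gives the triangle equivalence, and (2.3) gives the formula for $\nu$.

Under this equivalence, $\Lambda$-modules correspond to graded $G$-modules concentrated in degrees $0$ and $1$. Let $e_1,e_2$ be the two diagonal idempotents of $\Lambda$. Then $e_2\Lambda=(0,G_0)$ corresponds to $(B\otimes C)(-1)$. The injective module $\nu(e_1\Lambda)=D(\Lambda e_1)=(DG_0,0)$ corresponds to $DB\otimes DC$. ∎

### Step 3. The triangle $(*)$

Let $(U,V)$ be $(B,C)$ or $(DB,DC)$, and put $X=U\otimes V$. By Lemma 5.1 there is a bounded complex $P$ of graded projective $\Delta(B)$-modules with a subcomplex $K=U(-2)[a+1]$ such that $P/K$ is quasi-isomorphic to $U$. Likewise there is a bounded complex $Q$ of graded projective $\Delta(C)$-modules with a subcomplex $L=V(-2)[b+1]$ such that $Q/L$ is quasi-isomorphic to $V$.

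Consider the filtration of complexes of graded $G$-modules
$$K\otimes L\ \subseteq\ F:=K\otimes Q+P\otimes L\ \subseteq\ P\otimes Q.$$
Its three subquotients are, up to quasi-isomorphism,
$$\begin{aligned}
K\otimes L&\simeq X(-4)[d+1],\\
F/(K\otimes L)=\big(K\otimes(Q/L)\big)\oplus\big((P/K)\otimes L\big)&\simeq X(-2)[a+1]\oplus X(-2)[b+1],\\
(P\otimes Q)/F=(P/K)\otimes(Q/L)&\simeq X.
\end{aligned}$$

The complex $P\otimes Q$ is a bounded complex of projective $G$-modules, so it is zero in $\underline{\operatorname{mod}}^{\mathbb Z}G$. Hence $F[1]\cong X$ there. Rotating the triangle of the inclusion $K\otimes L\subseteq F$ now gives a triangle
$$X(-2)[a+1]\oplus X(-2)[b+1]\to X(-4)[d+2]\to X\to .$$
Apply $\nu=(2)[-1]$, and note that $\nu_d^{-1}=(-2)[d+1]$. We obtain a triangle
$$X[a]\oplus X[b]\to\nu_d^{-1}X\to\nu X\to .\tag{5.1}$$

The class of objects $X$ admitting a triangle (5.1) is closed under finite direct sums, grading shifts and $[\pm1]$. It is therefore closed under $\nu^{-1}$. We have shown that it contains $B\otimes C$ and $DB\otimes DC$, so by Lemma 5.2 it contains $\Lambda$.

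Since $\nu\Lambda=D\Lambda$, this is the triangle $(*)$. Proposition 3.1 proves parts (1), (2) and (3) of Theorem 1.

### Step 4. Unbounded syzygies

The minimal graded projective resolutions of $B$ over $\Delta(B)$ and of $C$ over $\Delta(C)$ have all their terms nonzero, because these are nonprojective modules over self-injective algebras. Their tensor product is a projective resolution of the $G$-module $B\otimes C$. It is minimal, since its differentials have image in the radical. Its $n$-th term is a direct sum of $n+1$ nonzero projectives. So $B\otimes C$ has syzygies of unbounded length.

We transfer this to $\Pi=\Lambda\ltimes{}_\theta D\Lambda$. Extend $\theta$ to a graded automorphism of $\Delta(\Lambda)$ by $\theta(f)=f\circ\theta^{-1}$ for $f\in D\Lambda$. Given a graded $\Delta(\Lambda)$-module $Y$, define
$$y*x=y\,\theta^{-n}(x),\qquad y*f=y\,\theta^{-n-1}(f)\qquad(y\in Y_n,\ x\in\Lambda,\ f\in D\Lambda).$$
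Then $(y*x)*f=y*(\theta(x)f)$ and $(y*f)*x=y*(fx)$, and two elements of $D\Lambda$ act successively by zero. So $*$ is a graded $\Pi$-module structure. The construction is invertible, and with Lemma 5.2 it gives
$$\operatorname{mod}^{\mathbb Z}\Pi\simeq\operatorname{mod}^{\mathbb Z}\Delta(\Lambda)\simeq\operatorname{mod}^{\mathbb Z}G.$$
Minimal graded projective resolutions remain minimal when the grading is forgotten. Hence some $\Pi$-module has syzygies of unbounded length.

The Serre functor of $\underline{\operatorname{mod}}\,\Pi$ is $\Omega\mathcal N$, where $\mathcal N=-\otimes_\Pi D\Pi$ is an autoequivalence of $\operatorname{mod}\Pi$. If the stable category were $n$-Calabi–Yau with $n\ge0$, then $\Omega^{n+1}Y\cong\mathcal N^{-1}Y$ stably for every $Y$. Since $\mathcal N$ preserves length, every module would have syzygies of bounded length. This contradiction proves the first sentence of (4). The second sentence follows from (P3). ∎

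## 6. The corrected converse: proof of Theorem 3

**Lemma 6.1.** *Let $\operatorname{gl.dim}\Lambda\le d$ and $0\le m<d$. The following are equivalent.*

1. *$\operatorname{Ext}^{d-j}_\Lambda(D\Lambda,\Pi)=0$ for $1\le j\le m$.*
2. *$\operatorname{Hom}(\mathcal U,\mathcal U[-j])=0$ for $1\le j\le m$.*

*Proof.* Put $X_r=\nu_d^{-r}\Lambda$. Condition (2) says that, for every $r\in\mathbb Z$,
$$H^{-j}(X_r)=0\qquad(1\le j\le m).\tag{6.1}$$
For $r\le0$ this is automatic, since $X_r\in D^{\ge0}$.

Suppose that (6.1) holds for some $r\ge0$. Then truncation gives a triangle $N\to X_r\to\Pi_r\to N[1]$ with $N\in D^{\le-m-1}$. Since $\nu_d^{-1}N\in D^{\le-m-1}$ as well, we get
$$H^{-j}(X_{r+1})\cong H^{-j}(\nu_d^{-1}\Pi_r)=\operatorname{Ext}^{d-j}(D\Lambda,\Pi_r)\qquad(1\le j\le m).$$
Both implications now follow by induction on $r$. ∎

From now on put $m=\lfloor(d-1)/2\rfloor$. Then $m\le d-2$ and $2m+1\ge d-1$. The integers $i$ with $d/2<i<d$ are exactly $d-m,\dots,d-1$.

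**Necessity.** This follows from (P3) and Lemma 6.1.

**Sufficiency.** Assume that $\Pi$ is finite-dimensional and self-injective and that the stated Ext groups vanish. By (P1) and Lemma 6.1,
$$\operatorname{Hom}(\mathcal U,\mathcal U[j])=0\qquad(-m\le j\le d-1,\ j\ne0).\tag{6.2}$$
Serre duality gives $\operatorname{Hom}(W,D\Lambda[j])\cong D\operatorname{Hom}(\Lambda,W[-j])$ for $W\in\mathcal U$. Hence
$$\operatorname{Hom}(\mathcal U,D\Lambda[j])=0\qquad(1-d\le j\le m,\ j\ne0).\tag{6.3}$$

By (2.2), contravariant $k$-linear functors from $\mathcal U$ to vector spaces correspond to graded $\Pi$-modules, via $\Phi\mapsto\bigoplus_r\Phi(\nu_d^r\Lambda)$. The representable functors correspond to the finitely generated graded projectives. By Serre duality,
$$\operatorname{Hom}(-,D\Lambda)|_{\mathcal U}\cong D\operatorname{Hom}(\Lambda,-)|_{\mathcal U},$$
and this functor corresponds to $D\Pi$. Since $\Pi$ is self-injective, $D\Pi$ is projective, so the functor is representable. By Yoneda's lemma there are $W\in\mathcal U$ and $f:W\to D\Lambda$ such that $\operatorname{Hom}(\mathcal U,f)$ is an isomorphism.

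Consider the maps
$$f_j:\operatorname{Hom}(\mathcal U,W[j])\to\operatorname{Hom}(\mathcal U,D\Lambda[j]).$$
The map $f_0$ is bijective. So by (6.2), $f_j$ is injective for $-m\le j\le d-1$. By (6.3), $f_j$ is surjective for $1-d\le j\le m$.

Let $Y$ be the cone of $f$. If $-m-1\le j\le m$, then $f_j$ is surjective and $f_{j+1}$ is injective, because $m\le d-2$. The long exact sequence gives
$$\operatorname{Hom}(\mathcal U,Y[j])=0\qquad(-m-1\le j\le m).$$
Put $Y'=Y[-m-1]$. Since $2m+1\ge d-1$, we have $\operatorname{Hom}(\mathcal U,Y'[j])=0$ for $0\le j\le d-1$. The vanishing for $0<j<d$ gives $Y'\in\mathcal U$, by (P1). The vanishing for $j=0$ then gives $Y'=0$.

Thus $D\Lambda\cong W\in\mathcal U$, and $\Lambda$ is $d$-representation-finite by (P2).

**No condition can be omitted.** Let $d\ge3$ and $d/2<i_0<d$. Put $a=d-i_0$ and $b=i_0-1$. Then $a,b\ge1$ and $a+b+1=d$.

By Theorem 1, the algebra $\Lambda=\Lambda_{a,b}$ is not $d$-representation-finite, while $\Pi$ is Frobenius. As a right $\Lambda$-module, $\Pi\cong\Lambda\oplus D\Lambda$. So for $0<i<d$,
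$$\operatorname{Ext}^i_\Lambda(D\Lambda,\Pi)\ne0\iff i\in\{i_0,\ d+1-i_0\}.$$
Since $2i_0\ge d+1$, either $d+1-i_0=i_0$ or $d+1-i_0\le d/2$. Therefore $\Lambda$ satisfies every condition of the criterion except the one for $i=i_0$. ∎
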